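\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\Kc}{\mathcal K_\theta}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[Yau's conjecture for equidistributed hypersurfaces]
{Yau's first eigenvalue conjecture for equidistributed minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, 58J50. Secondary 35P15, 49Q20}
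\keywords{Minimal hypersurface, Yau's first eigenvalue conjecture,
equidistribution, stationary varifold, Poincar\'e inequality}

\begin{document}
\begin{abstract}
Let $M^n$ be a closed embedded minimal hypersurface of the unit sphere.
Suppose that its curvature has a single scale and that its area is nearly
equidistributed. We prove that $\lambda_1(M)=n$ and that the first eigenspace
consists of the linear functions. The main step is a Poincar\'e inequality for
stationary varifolds of codimension one. If the density of the varifold varies
by a factor at most $K$, then the spectral gap is at least $nK/(2K-1)$. This is
Yau's value for $K=1$, and it tends to the value of Choi and Wang as
$K\to\infty$. We obtain it by applying the unknown inequality to the gradient
of an eigenfunction. The general conjecture is not proved here.
\end{abstract}
\maketitle

\section{Introduction}
In this paper $M^n\subset\Sph^{n+1}$, $n\ge2$, is a smooth closed connected
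embedded minimal hypersurface of the unit sphere. Its position vector is $X$
and its shape operator is $A$. The operator $L=-\Delta_M$ has eigenvalues
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and $LX=nX$ \cite{Takahashi}.
Put $V_X=\operatorname{span}\{X^1,\ldots,X^{n+2}\}$. Yau conjectured that
$\lambda_1=n$ \cite[Problem~100]{Yau}. A stronger conjecture of Kusner and Wang
adds that $\ker(L-n)=V_X$; see \cite[Conjecture~4]{KM}. Chen recently proved
both statements when $|A|$ is constant \cite{Chen}. We prove them for
hypersurfaces that fill the sphere evenly.

Put $\Lambda=\max_M|A|$ and fix $0<\theta\le1$. We call $M$
\emph{$\theta$-uniformly curved} if $\Lambda>0$ and every closed intrinsic ball
of radius $1/(\theta\Lambda)$ contains a point where $|A|\ge\theta\Lambda$.
This condition does not bound $\Lambda$, and it allows $A$ to vanish at some
points. It holds, for example, if $\min_M|A|\ge\theta\Lambda>0$.

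Let $\mu_M$ and $\pi$ be the normalized volume measures of $M$ and of the
sphere. For $K\ge1$, let $\mathcal P_K$ be the set of probability measures
$\rho\,\pi$ such that $m\le\rho\le Km$ for some constant $m>0$. Thus
$\mathcal P_1=\{\pi\}$. Define
\[
 \delta_K(M)=\inf_{\mu\in\mathcal P_K}\
 \sup_{\operatorname{Lip}\varphi\le1}
 \left|\int\varphi\,d\mu_M-\int\varphi\,d\mu\right|.
\]
A sequence $M_j$ is equidistributed exactly when $\delta_1(M_j)\to0$.

\begin{theorem}\label{main}
For every $n\ge2$ and $0<\theta\le1$ there are constants $\tau,\varepsilon>0$
with the following property. If $M^n\subset\Sph^{n+1}$ is $\theta$-uniformly
curved and $\delta_{1+\tau}(M)\le\varepsilon$, then
\[
 \lambda_1=n,\qquad \ker(L-n)=V_X,\qquad \lambda_{n+3}\ge n+\frac{\tau}{20}.
\]
In particular, these conclusions hold if $\delta_1(M)\le\varepsilon$.
\end{theorem}

Here $\theta$ may be arbitrarily small, and we assume no symmetry. For a less
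even distribution of area we obtain the following bound.

\begin{theorem}\label{ratio}
Fix $n\ge2$, $\theta$ and $K$. If $M_j^n\subset\Sph^{n+1}$ are
$\theta$-uniformly curved and $\delta_K(M_j)\to0$, then
\[
 \liminf_{j\to\infty}\lambda_1(M_j)\ge\frac{nK}{2K-1}.
\]
\end{theorem}

Both results rest on an inequality that has no curvature hypothesis. We write
$\|V\|$ for the weight measure of a varifold $V$ and $\nabla^S$ for the gradient
along a plane $S$.

\begin{theorem}\label{varifold}
Let $V$ be a stationary $n$-varifold in $\Sph^{n+1}$, $n\ge1$, with
$\|V\|\in\mathcal P_K$. Then every smooth function $g$ with
$\int g\,d\|V\|=0$ satisfies
\[
 \int|\nabla^Sg|^2\,dV(x,S)\ge\frac{nK}{2K-1}\int g^2\,d\|V\|.
\]
For $K=1$ the constant is $n$, and the linear functions give equality.
\end{theorem}

The theorem places no condition on the distribution of the tangent planes of
$V$ beyond stationarity.

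The basic general estimate is $\lambda_1\ge n/2$. Choi and Wang derived it from
Reilly's identity \cite{ChoiWang,Reilly}. The improvements in
\cite{DSS,JTZ,Yu,Zhao} depend on the curvature of $M$. Among them, Zhao's gives
$\lambda_1>(\frac12+c)n$ when $|A|$ is constant. The sharp value is known for
isoparametric hypersurfaces \cite{TangYan} and, more generally, for constant
$|A|$ \cite{Chen}. It is also known for several families of symmetric surfaces
in $\Sph^3$; see for instance \cite{ChoeSoret,KM,Pigazzini}. The preprint
\cite{Zeng} proposes a proof of the general conjecture. Later papers such as
\cite{Pigazzini} treat the problem as open, and we make no use of \cite{Zeng}.

Our results fall short of the full conjecture. They also do not contain Chen's
theorem. The hypothesis of equidistribution is motivated by the work of Marques,
Neves and Song \cite{MNS}. They showed that, for generic metrics in dimensions
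three to seven, a sequence of embedded minimal hypersurfaces equidistributes on
average. Their theorem does not apply to the round metric, and we do not
construct hypersurfaces satisfying the hypotheses of Theorem~\ref{main}.

\subsection{The gradient of an eigenfunction as a test function}
A sequence as in Theorem~\ref{ratio} has a limit described by a density $\rho$
and an averaged tangent projection $P$. The limit of the Laplacians is the
operator $\langle P,\nabla^2\rangle$ on the whole sphere.
Section~\ref{sec:fields} records its properties.

Let $f$ be an eigenfunction of this operator, with eigenvalue $\lambda\le n$,
that is orthogonal to $V_X$. In Section~\ref{sec:gradient} we estimate the
tangential energy of the gradient of $f$ in two ways. Codimension one means that
$I-P$ is nonnegative with trace one. Together with Bochner's identity, this
bounds the energy from above by $2\lambda-n$ times the squared norm of the
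gradient. Discarding the energy at this point gives the constant of Choi and
Wang. Instead we bound it from below by the Poincar\'e inequality of the limit
itself. When $\rho$ is constant, the two estimates use the same measure and give
$\lambda\le2\lambda-n$. A term of lower order makes this inequality strict.

Several parts of this argument have precedents. The upper estimate is a form of
the $L^2$ method of Cordes and Talenti \cite{Cordes,Talenti}. Poincar\'e's
inequality was applied to derivatives of an auxiliary function in
\cite[Lemma~2]{CFM}. Chen applies it on $M$ to $\nabla f$ and $fX$
\cite[Proposition~7.1]{Chen}, where a term $|A\nabla f|^2$ limits the conclusion
to small principal curvatures. Zhao applies it to the coefficients of a spinor
\cite{ZhaoSpin}. The factor $K$ enters through the comparison of measures of
Holley and Stroock \cite{HS}.

Sections~\ref{sec:scale} and~\ref{sec:limit} show that eigenfunctions of
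uniformly curved hypersurfaces converge to eigenfunctions of the limit.
Embeddedness is used there. Section~\ref{sec:convex} extends the sharp
inequality to some limits whose density has large oscillation.

\section{Reduction to a smooth stationary field}\label{sec:fields}
Put $d=n+1$. The symbols $\nabla$ and $\Delta$ refer to the round sphere
$\Sph^d$, and $\langle B,C\rangle=\tr(BC)$ for symmetric endomorphisms. A
\emph{stationary field} is a pair $(\rho,P)$. Here $\rho$ is a measurable
function between two positive constants, and $P$ is a measurable field of
symmetric endomorphisms of $T\Sph^d$. We require
\begin{equation}\label{stationary}
 0\le P\le I,\qquad \tr P=n,\qquad
 \int\langle P,\nabla Z\rangle\,\rho\,d\pi=0
\end{equation}
for every smooth vector field $Z$. The last condition says that
$\diver(\rho P)=0$. A varifold as in Theorem~\ref{varifold} gives such a field:
take $\|V\|=\rho\,\pi$ and let $P(x)$ be the average of the projections onto its
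planes at $x$.

Define
\[
 \En(g,g')=\int\langle P\nabla g,\nabla g'\rangle\,\rho\,d\pi,\qquad
 (g,g')_\rho=\int gg'\rho\,d\pi,
\]
and put $\En(g)=\En(g,g)$ and $\Var_\rho g=\min_{c\in\R}\|g-c\|_\rho^2$.
Since $\rho P$ is bounded, we may take $Z=g'\nabla g$ in \eqref{stationary} when
$g$ is smooth and $g'\in H^1(\Sph^d)$. This gives
\begin{equation}\label{parts}
 \En(g,g')=-\int g'\,\langle P,\nabla^2g\rangle\,\rho\,d\pi .
\end{equation}
For $\ell\in V_X$ we have $\nabla^2\ell=-\ell I$, and hence
$\En(\ell,g')=n(\ell,g')_\rho$. In particular $V_X$ is orthogonal to the
constants. Set
\[
 \lambda_*=\lambda_*(\rho,P)=\inf\left\{\frac{\En(g)}{\|g\|_\rho^2}:
 0\ne g\in H^1(\Sph^d),\ g\perp_\rho\R\oplus V_X\right\}.
\]
Smooth functions give the same infimum. The constants, the space $V_X$ and their
orthogonal complement are also mutually orthogonal for $\En$. Therefore
\begin{equation}\label{poincare}
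 \En(g)\ge\min\{\lambda_*,n\}\Var_\rho g\qquad(g\in H^1(\Sph^d)).
\end{equation}
Multiplying $\rho$ by a constant does not change $\lambda_*$.

\begin{lemma}\label{smoothing}
Suppose that $1\le\rho\le K$ and $P\ge\tau I$, where $\tau\ge0$. There are smooth
stationary fields $(\rho_k,P_k)$ with the same bounds such that $P_k$ is positive
definite and
\[
 \limsup_{k\to\infty}\lambda_*(\rho_k,P_k)\le\lambda_*(\rho,P).
\]
\end{lemma}
\begin{proof}
The conditions on $(\rho,\rho P)$ are convex and invariant under rotations.
Average the rotations of $(\rho,\rho P)$ against a smooth approximate identity on
$SO(n+2)$. The result is smooth because the group acts transitively. Then take a
convex combination with $(1,\frac ndI)$, giving the latter weight $1/k$. The
trace condition gives $\tau\le n/d$, so the bounds are preserved. We have
$\rho_k\to\rho$ and $\rho_kP_k\to\rho P$ in $L^1$.

Let $g$ be smooth and $\rho$-orthogonal to $\R\oplus V_X$. Its
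$\rho_k$-orthogonal projection onto this finite-dimensional space tends to zero.
After subtracting the projection, we obtain admissible functions whose Rayleigh
quotients tend to that of $g$.
\end{proof}

\section{Two estimates for the gradient of an eigenfunction}\label{sec:gradient}
Let $(\rho,P)$ be smooth, with $P$ positive definite and $1\le\rho\le K$. By
\eqref{parts}, the operator $-\langle P,\nabla^2\rangle$ is elliptic and
self-adjoint in $L^2(\rho\,\pi)$. Hence $\lambda=\lambda_*$ is an eigenvalue,
and there is a smooth nonzero function $f$ with
\begin{equation}\label{eigen}
 \langle P,\nabla^2f\rangle=-\lambda f,\qquad f\perp_\rho\R\oplus V_X .
\end{equation}
Now decompose $f$ in $L^2(\pi)$, rather than in $L^2(\rho\,\pi)$, as
\[
 f=f_0+\ell+h .
\]
Here $f_0$ is constant, $\ell\in V_X$, and $h$ contains the spherical harmonics
of degree at least two. By \eqref{eigen}, $h\ne0$. Put
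\[
 B=\nabla^2h+hI,\qquad E=\int\bigl(|\nabla h|^2-d\,h^2\bigr)\,d\pi .
\]
The eigenvalue of $-\Delta$ in degree two is $2(d+1)$, so $E>0$.

\subsection{The upper bound}
\begin{lemma}\label{upper}
We have
\[
 \int\langle P,B^2\rangle\,d\pi\le(2\lambda-n)E .
\]
\end{lemma}
\begin{proof}
The endomorphism $T=I-P$ is nonnegative and has trace one. Cauchy--Schwarz gives
$\langle T,B\rangle^2\le\langle T,B^2\rangle$. Also
$\langle T,B\rangle=\tr B-\langle P,B\rangle$. Consequently
\begin{equation}\label{pointwise}
 \begin{aligned}
 \langle P,B^2\rangle
 &\le|B|^2-\bigl(\tr B-\langle P,B\rangle\bigr)^2\\
 &\le|B|^2-(\tr B)^2+2\langle P,B\rangle\tr B .
 \end{aligned}
\end{equation}
Bochner's identity on $\Sph^d$ reads
$\int|\nabla^2h|^2\,d\pi=\int((\Delta h)^2-n|\nabla h|^2)\,d\pi$. Since
$\tr B=\Delta h+dh$, expansion of the squares gives
\[
 \begin{aligned}
 \int\bigl(|B|^2-(\tr B)^2\bigr)\,d\pi
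 &=\int\bigl(-n|\nabla h|^2-2n\,h\Delta h-nd\,h^2\bigr)\,d\pi=nE .
 \end{aligned}
\]
Next, \eqref{eigen} and $\langle P,\nabla^2\ell\rangle=-n\ell$ give
\[
 \langle P,B\rangle=(n-\lambda)(h+\ell)-\lambda f_0 .
\]
The function $\tr B$ has no component of degree zero or one. Thus
\[
 \int\langle P,B\rangle\tr B\,d\pi
 =(n-\lambda)\int h(\Delta h+dh)\,d\pi=-(n-\lambda)E .
\]
Integrating \eqref{pointwise} now gives the bound $nE-2(n-\lambda)E$.
\end{proof}

\subsection{The lower bound}
Extend $h$ to $\R^{n+2}$ by homogeneity of degree one. On the sphere its
Euclidean gradient is
\[
 G=\nabla h+hX .
\]
We use the $n+2$ components of $G$ as test functions.

\begin{lemma}\label{lower}
We have
\begin{equation}\label{key}
 \min\{\lambda,n\}\int\bigl(|\nabla h|^2+h^2\bigr)\,d\pi\le K(2\lambda-n)E .
\end{equation}
\end{lemma}
\begin{proof}
For a tangent vector $v$, the Euclidean derivative of $G$ is
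\[
 D_vG=\nabla_v\nabla h-v(h)X+v(h)X+hv=Bv .
\]
It follows that
$\sum_i\langle P\nabla G^i,\nabla G^i\rangle=\langle P,B^2\rangle\ge0$.
The $i$-th component of $\nabla h$ is $\langle\nabla h,\nabla X^i\rangle$.
Integration by parts therefore gives
\[
 \int G\,d\pi=(d+1)\int hX\,d\pi=0 .
\]
Since $\rho\ge1$, we obtain
\[
 \sum_i\Var_\rho G^i\ge\min_{c\in\R^{n+2}}\int|G-c|^2\,d\pi
 =\int\bigl(|\nabla h|^2+h^2\bigr)\,d\pi .
\]
Since $\rho\le K$, we also have
$\sum_i\En(G^i)\le K\int\langle P,B^2\rangle\,d\pi$. Apply \eqref{poincare} to
each $G^i$ and use Lemma~\ref{upper}.
\end{proof}

\subsection{Comparison of the two bounds}
\begin{proposition}\label{gap}
Let $(\rho,P)$ be any stationary field with $1\le\rho\le K$. Then
\[
 \lambda_*\ge\frac{nK}{2K-1}.
\]
If $P\ge\tau I$ with $\tau>0$ and $K\le1+\tau$, then
$\lambda_*\ge n+\tau/10$.
\end{proposition}
\begin{proof}
By Lemma~\ref{smoothing}, we may assume that the field is smooth and that $P$ is
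positive definite. We keep the notation above and set
\[
 t=\frac{\int|\nabla h|^2\,d\pi}{\int h^2\,d\pi}.
\]
Inequality \eqref{key} shows that $2\lambda>n$, and it can be written as
\begin{equation}\label{keyt}
 \min\{\lambda,n\}\le(2\lambda-n)\,K\left(1-\frac{n+2}{t+1}\right).
\end{equation}
If $\lambda\le n$, then $\lambda\le K(2\lambda-n)$, which is the first assertion.
If $\lambda>n$, that assertion follows from $K\ge1$.

For the second assertion we may take $K=1+\tau$. Put $m=\max\{\lambda,n\}$. The
functions $f$ and $\ell$ are orthogonal for both forms, and
$f-\ell=f_0+h$ has $\rho$-mean zero. Hence
\[
 \begin{aligned}
 \tau\int|\nabla h|^2\,d\pi\le\En(f-\ell)
 &=\lambda\|f\|_\rho^2+n\|\ell\|_\rho^2\\
 &\le m\|f-\ell\|_\rho^2=m\Var_\rho h\le mK\int h^2\,d\pi .
 \end{aligned}
\]
Since $\tau\le1\le K$, this gives $t+1\le K(m+1)/\tau$. We may assume that
$\lambda\le n+\frac12$, since otherwise there is nothing to prove. Then
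\[
 K\left(1-\frac{n+2}{t+1}\right)\le1+\tau-\frac{(n+2)\tau}{m+1}
 =1-\tau\,\frac{n+1-m}{m+1}\le1-\frac{\tau}{2n+3}.
\]
If $\lambda\le n$, then $2\lambda-n\le\lambda$, and \eqref{keyt} is impossible.
Thus $\lambda>n$, and \eqref{keyt} gives
$2\lambda-n\ge n(1+\frac{\tau}{2n+3})$. We conclude that
\[
 \lambda-n\ge\frac{n\tau}{4n+6}\ge\frac{\tau}{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{varifold}]
For the field associated with $V$ we have $\int|\nabla^Sg|^2\,dV=\En(g)$. Rescale
$\rho$ so that $1\le\rho\le K$, and combine Proposition~\ref{gap} with
\eqref{poincare}. The linear functions satisfy $\En(\ell)=n\|\ell\|_\rho^2$.
\end{proof}

\section{The hypersurface at the scale of its curvature}\label{sec:scale}
We use Howard's rolling theorem \cite[Theorem~3]{Howard} in the following form.
In a compact connected manifold with positive Ricci curvature and minimal
boundary, the least cut distance from the boundary equals the least focal
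distance. Apply it to both sides of $M$. The focal distance is at least
$\arctan(1/\Lambda)$. Hence
\begin{equation}\label{rolling}
 \text{no open ball of radius $\arctan(1/\Lambda)$ tangent to $M$ meets $M$.}
\end{equation}

\subsection{The Euclidean limits}
Let $\Kc$ be the class of nonempty properly embedded minimal hypersurfaces
$\Sigma\subset\R^{n+1}$ without boundary, possibly disconnected, such that
\begin{enumerate}
\item[(i)] $|A|\le1$, and no open ball of radius $\frac12$ tangent to $\Sigma$
meets $\Sigma$;
\item[(ii)] every closed intrinsic ball of radius $1/\theta$ contains a point
where $|A|\ge\theta$.
\end{enumerate}
By (i), there is $r_0>0$ such that $\Sigma$ is a single graph with bounded
gradient in the ball of radius $r_0$ about each of its points. Elliptic estimates
bound all derivatives of these graphs. Thus a sequence in $\Kc$ that meets a fixed
bounded set has a subsequence converging locally smoothly, with multiplicity one.
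Both conditions pass to the limit.

The same argument applies to $\theta$-uniformly curved hypersurfaces $M_j$ with
$\Lambda_j\to\infty$. Choose points at distance $O(1/\Lambda_j)$ from $M_j$ and
dilate by $\Lambda_j$ in normal coordinates about them. By \eqref{rolling}, a
subsequence converges in the same sense to a member of $\Kc$. We call this a
\emph{blow-up}.

Minimal hypersurfaces are real analytic. By (ii), no member of $\Kc$ contains an
open piece of a hyperplane.

\begin{lemma}\label{euclid}
Every $\Sigma\in\Kc$ is connected. There are positive constants $R,c,\tau$,
depending only on $n$ and $\theta$, with the following properties. Every ball of
radius $R/2$ meets $\Sigma$. For every center and every unit vector $e$,
\[
 |\Sigma\cap B_R|\ge c,\qquad |\Sigma\cap B_{2R}|\le c^{-1},\qquad
 \int_{\Sigma\cap B_R}|e^{\top}|^2\ge2\tau\,|\Sigma\cap B_R| .
\]
\end{lemma}
\begin{proof}
Suppose that $\Sigma$ is disconnected. Let $\Sigma'$ be one component and
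$\Sigma''$ the union of the others. Both belong to $\Kc$, and their distance $D$
is at least $r_0$. Choose pairs of points whose distances tend to $D$, translate
the first point of each pair to the origin, and pass to a limit. We obtain two
members of $\Kc$ at distance $D$, and this distance is attained.

Near a closest pair of points, they are graphs of functions $\varphi'$ and
$\varphi''$ over the same hyperplane. We have $\varphi''-\varphi'\ge D$, with
equality at one point. The strong maximum principle gives
$\varphi''=\varphi'+D$ near that point. Each nearby vertical segment between the
graphs then realizes the distance, so it is normal to both. The graphs are
therefore flat, a contradiction.

Suppose next that members of $\Kc$ miss arbitrarily large balls. Enlarge each
ball until it touches the hypersurface, and translate a point of contact to the
origin. A limit lies in a closed half-space and meets its boundary. By the maximum
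principle it contains a piece of a hyperplane, which is again impossible. This
gives $R$.

The two area bounds follow from the local graphs. If the last inequality failed
for every $\tau>0$, compactness would give $\Sigma\in\Kc$ and a unit vector $e$
normal to $\Sigma$ on the nonempty open set $\Sigma\cap B_R$. This set would be
flat.
\end{proof}

\subsection{Local estimates on the sphere}
Let $M_j$ be $\theta$-uniformly curved, with $\Lambda_j\to\infty$. Write $P_j$
for the projection onto $TM_j$ and $d\sigma$ for area. Set
\[
 r_j=\frac{R}{\Lambda_j},\qquad
 D_j(y,s)=M_j\cap B(y,sr_j)\qquad(y\in\Sph^d).
\]

\begin{lemma}\label{local}
There is $C\ge2$ such that, for all large $j$, all $y\in\Sph^d$ and all smooth
$g$ on $M_j$,
\begin{gather}
 |D_j(y,1)|\ge C^{-1}r_j^n,\qquad |D_j(y,2)|\le Cr_j^n,\label{area}\\
 \min_{c\in\R}\int_{D_j(y,2)}|g-c|^2\,d\sigma
 \le Cr_j^2\int_{D_j(y,C)}|\nabla^{M_j}g|^2\,d\sigma .\label{localP}
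\end{gather}
For each continuous vector field $Z$ on the sphere we also have, uniformly in $y$,
\begin{equation}\label{tilt}
 \int_{D_j(y,1)}|P_jZ|^2\,d\sigma
 \ge\bigl(\tau|Z(y)|^2-o(1)\bigr)|D_j(y,1)| .
\end{equation}
\end{lemma}
\begin{proof}
First, $\Lambda_j\sup_y\dist(y,M_j)$ is bounded. Otherwise a blow-up at nearest
points would lie in a half-space and touch its boundary. We excluded this in the
proof of Lemma~\ref{euclid}. Hence every sequence of centers $y_j$ has a
subsequence with a blow-up $\Sigma\in\Kc$.

A minimal hypersurface meets a Euclidean sphere in a set of zero area, so
integrals over balls converge under the blow-up. If \eqref{area} or \eqref{tilt}
failed along a sequence of centers, the limit would contradict
Lemma~\ref{euclid}.

Suppose that \eqref{localP} fails for every $C$. For each integer $k$, choose an
index $j_k\ge k$ and a center at which it fails with $C=k$. Take a blow-up
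$\Sigma$ at these centers. Since $\Sigma$ is connected and proper, a connected
compact smooth domain in $\Sigma$ contains $\Sigma\cap B_{3R}$. The corresponding
domains in the dilated hypersurfaces converge smoothly to it. They therefore
satisfy a Poincar\'e inequality with a fixed constant and lie in a fixed ball.
This is a contradiction for large $k$.
\end{proof}

\section{Convergence of eigenfunctions}\label{sec:limit}
For a hypersurface $M$, let $\lambda_*(M)$ be the least eigenvalue of $L$ on the
orthogonal complement of $\R\oplus V_X$. Then $\lambda_1=\min\{\lambda_*(M),n\}$.
The next proposition does not refer to curvature. It applies to any sequence of
closed minimal hypersurfaces satisfying the stated local estimates.

\begin{proposition}\label{limit}
Suppose that $r_j\to0$ and that \eqref{area} and \eqref{localP} hold. Put
$\mu_j=\mu_{M_j}$. Along a subsequence, there is a stationary field $(\rho,P)$
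such that
\[
 \mu_j\rightharpoonup\rho\,\pi,\qquad P_j\,\mu_j\rightharpoonup\rho P\,\pi,
 \qquad \liminf_{j\to\infty}\lambda_*(M_j)\ge\lambda_*(\rho,P).
\]
If \eqref{tilt} also holds, then $P\ge\tau I$.
\end{proposition}
\begin{proof}
The letter $C$ will denote various constants independent of $j$. Let $v_j$ be the
$\pi$-measure of a ball of radius $r_j$. For a function $\varphi$ on $M_j$,
Fubini's theorem gives
\begin{equation}\label{fubini}
 \int\varphi\,d\mu_j
 =\int\left(\frac1{v_j}\int_{D_j(y,1)}\varphi\,d\mu_j\right)d\pi(y).
\end{equation}
Taking $\varphi=1$ and using \eqref{area}, we find that $|M_j|$ is comparable to
$1/r_j$. It follows that
\begin{equation}\label{comparable}
 C^{-1}\le\frac{\mu_j(D_j(y,1))}{v_j}\le C .
\end{equation}
By \eqref{fubini} and \eqref{comparable}, every weak limit of $\mu_j$ has a
density $\rho$ between two positive constants. Pass to a subsequence along which
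$P_j\mu_j$ also converges, and write its limit as $\rho P\,\pi$. The algebraic
conditions in \eqref{stationary} pass to the limit. Minimality gives
$\int\langle P_j,\nabla Z\rangle\,d\mu_j=0$, so the limit is stationary.

If \eqref{tilt} holds, then \eqref{fubini} gives
$\int\langle PZ,Z\rangle\rho\,d\pi\ge\tau\int|Z|^2\rho\,d\pi$ for every
continuous $Z$. Thus $P\ge\tau I$ almost everywhere.

We may assume that $\lambda_*(M_j)$ tends to a finite number $\lambda$. Choose
eigenfunctions $f_j\perp\R\oplus V_X$ with eigenvalue $\lambda_*(M_j)$ and
$\int f_j^2\,d\mu_j=1$.

\smallskip\noindent\emph{Extension to the sphere.}
Fix a Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on
$[0,1]$ and vanishes on $[2,\infty)$. Put $\chi_y(x)=\chi(\dist(x,y)/r_j)$. With
$C_0$ equal to the constant in \eqref{localP}, define
\[
 u_j(y)=\frac{\int\chi_yf_j\,d\sigma}{\int\chi_y\,d\sigma},\qquad
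 a_j(y)=r_j^{-n}\int_{D_j(y,C_0)}|\nabla^{M_j}f_j|^2\,d\sigma .
\]
The function $u_j$ is Lipschitz, and almost everywhere
\[
 \nabla u_j(y)=\frac{\int(f_j-u_j(y))\,\nabla_y\chi_y\,d\sigma}
 {\int\chi_y\,d\sigma}.
\]
Cauchy--Schwarz, \eqref{area} and \eqref{localP} give
\begin{equation}\label{osc}
 r_j^{-n}\int_{D_j(y,2)}|f_j-u_j(y)|^2\,d\sigma\le Cr_j^2a_j(y),\qquad
 |\nabla u_j(y)|^2\le Ca_j(y).
\end{equation}
They also give $u_j(y)^2\le Cr_j^{-n}\int_{D_j(y,2)}f_j^2\,d\sigma$. Since
$|M_j|\le C/r_j$, Fubini's theorem yields
\[
 \int a_j\,d\pi\le C\int|\nabla^{M_j}f_j|^2\,d\mu_j\le C,\qquad
 \int u_j^2\,d\pi\le C .
\]
Hence $u_j$ is bounded in $H^1(\Sph^d)$. A subsequence converges in $L^2(\pi)$ to
a function $u\in H^1(\Sph^d)$.

\smallskip\noindent\emph{Strong convergence.}
Let $\varphi$ be continuous on the sphere. On $D_j(y,1)$, write
\[
 f_j-\varphi=\bigl(f_j-u_j(y)\bigr)+\bigl(u_j(y)-\varphi(y)\bigr)
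 +\bigl(\varphi(y)-\varphi\bigr).
\]
The last term tends to zero uniformly. Equations \eqref{fubini},
\eqref{comparable} and \eqref{osc} now give
\begin{equation}\label{strong}
 \limsup_{j\to\infty}\int|f_j-\varphi|^2\,d\mu_j\le C\int|u-\varphi|^2\,d\pi .
\end{equation}
Let $\varphi$ approach $u$ in $L^2(\pi)$, and use the weak convergence of $\mu_j$
and $P_j\mu_j$. For every continuous function $\psi$ and every continuous tensor
field $\Psi$, we obtain
\[
 \int f_j\psi\,d\mu_j\to\int u\psi\,\rho\,d\pi,\qquad
 \int f_j\langle P_j,\Psi\rangle\,d\mu_j\to
 \int u\langle P,\Psi\rangle\,\rho\,d\pi .
\]
In the same way $\int f_j^2\,d\mu_j\to\|u\|_\rho^2$. Thus $\|u\|_\rho=1$ and
$u\perp_\rho\R\oplus V_X$.

\smallskip\noindent\emph{The equation for the limit.}
For smooth $\psi$ on the sphere, minimality gives
$\Delta_{M_j}\psi=\langle P_j,\nabla^2\psi\rangle$. Hence
\[
 \int f_j\bigl(\langle P_j,\nabla^2\psi\rangle+\lambda_*(M_j)\psi\bigr)\,d\mu_j=0 .
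\]
Pass to the limit and use \eqref{parts}. We find
$\En(\psi,u)=\lambda(\psi,u)_\rho$. By density we may take $\psi=u$. Therefore
$\lambda=\En(u)\ge\lambda_*(\rho,P)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{ratio}]
Let $M_j$ be $\theta$-uniformly curved, with $\delta_K(M_j)\to0$. The set
$\mathcal P_K$ is weakly compact, so every weak limit of $\mu_{M_j}$ belongs to
it. We claim that $\Lambda_j\to\infty$. Otherwise \eqref{rolling} and elliptic
estimates would give a subsequence converging smoothly to a closed hypersurface.
The limit of its measures would be singular with respect to $\pi$.

Lemma~\ref{local} and Proposition~\ref{limit} therefore apply to every
subsequence. Each limit field has $P\ge\tau I$, where $\tau=\tau(n,\theta)$ is the
constant in Lemma~\ref{euclid}. After rescaling it satisfies $1\le\rho\le K$. The
first part of Proposition~\ref{gap} gives
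\[
 \liminf_{j\to\infty}\lambda_*(M_j)\ge\frac{nK}{2K-1}.
\]
The right side is at most $n$, so this proves Theorem~\ref{ratio}.

For $K=1+\tau$, the second part of Proposition~\ref{gap} gives
$\liminf\lambda_*(M_j)\ge n+\tau/10$. As the sequence was arbitrary, there is
$\varepsilon(n,\theta)>0$ such that $\delta_{1+\tau}(M)\le\varepsilon$ implies
$\lambda_*(M)\ge n+\tau/20$. Hence $\lambda_1=n$ and $\ker(L-n)=V_X$. Since
$\Lambda>0$, the hypersurface $M$ lies in no equator. Thus $\dim V_X=n+2$ and
$\lambda_{n+3}=\lambda_*(M)$.
\end{proof}

\section{Densities with large oscillation}\label{sec:convex}
Describe a smooth stationary field by the tensor $T=\rho(I-P)$, so that
$\rho=\tr T$. The conditions \eqref{stationary} become
\[
 T\ge0,\qquad \diver\bigl((\tr T)I-T\bigr)=0 .
\]
For a function $k$, put $B_k=\nabla^2k+kI$. This tensor satisfies the Codazzi
equation and hence the divergence condition. It is positive definite when $k$ is
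the support function of a smooth convex body with positive curvature. We show
that adding such a tensor preserves the sharp inequality.

\begin{proposition}\label{convex}
Let $T$ describe a smooth stationary field with $P$ positive definite and
$\lambda_*\ge n$. If $B_k$ is positive definite, then the field described by
$T+B_k$ has $\lambda_*>n$.
\end{proposition}

By Proposition~\ref{gap}, the hypothesis on $\lambda_*$ holds whenever $\tr T$ is
constant. The density $\tr T+\tr B_k$ can then have arbitrarily large
oscillation. Suppose that $M_j$ are $\theta$-uniformly curved and that
$P_j\mu_{M_j}$ converges to the tensor $\rho P\,\pi$ of such a sum. The argument
of Section~\ref{sec:limit} shows that $\lambda_1=n$ and $\ker(L-n)=V_X$ for all
large $j$.

\begin{proof}
Set $[Y,Y']=\tr Y\tr Y'-\langle Y,Y'\rangle$. This form on symmetric
endomorphisms has exactly one positive direction and is nondegenerate. Since
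$[B_k,B_k]>0$, it is negative definite on the orthogonal complement of $B_k$. If
$Y$ satisfies the divergence condition, integration by parts shows that
\[
 Q_Y(g,g')=-\int g\,[Y,B_{g'}]\,d\pi
\]
is symmetric in $g$ and $g'$. For $Y=T$ it equals $\En(g,g')-n(g,g')_\rho$. Thus
$\lambda_*\ge n$ means that $Q_T$ has index one. After adding a linear function,
we may assume that $k>0$.

The form $Q_{B_k}$ has index one and kernel $V_X$. This is a classical case of the
Alexandrov--Fenchel inequality \cite{Schneider,SvH}, and we recall Hilbert's
argument. If $[B_k,B_g]=0$, then $[B_g,B_g]\le0$, while
\[
 \int k[B_g,B_g]\,d\pi=\int g[B_g,B_k]\,d\pi=0 .
\]
Hence $B_g=0$ and $g\in V_X$. The kernel is therefore constant along the segment
from $k$ to $1$. The index is constant as well, and it equals one for $k=1$.

Put $w=[T,B_k]>0$ and $H=\{g:\int gw\,d\pi=0\}$. The hyperplane $H$ is the
$Q_T$-orthogonal complement of $k$, and $Q_T(k,k)<0$. It follows that $Q_T\ge0$
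on $H$.

For $\ell\in V_X$ we have $\int\ell w\,d\pi=\int k[T,B_\ell]\,d\pi=0$. By the
Fredholm alternative there is a smooth $u$ with $[B_k,B_u]=w$. The tensor
$Y=T-B_u$ satisfies the divergence condition and $[Y,B_k]=0$. Hence
\[
 [Y,Y]\le0,\qquad \int k[Y,B_u]\,d\pi=\int u[Y,B_k]\,d\pi=0 .
\]
Since $P$ is positive definite, $T$ has rank at least two, so $[T,T]>0$.
Therefore
\[
 -Q_{B_k}(u,u)=\int k[B_u,B_u]\,d\pi
 =\int k\bigl([T,T]-[Y,Y]\bigr)\,d\pi>0 .
\]
The hyperplane $H$ is also the $Q_{B_k}$-orthogonal complement of $u$. Thus
$Q_{B_k}\ge0$ on $H$, with equality only on $V_X$.

The sum $Q_{T+B_k}$ has the same property. If the field described by $T+B_k$ had
$\lambda_*\le n$, this form would be nonpositive on a space of dimension $n+4$.
That space would meet $H$ in dimension at least $n+3$, although
$\dim V_X=n+2$. This contradiction proves the proposition.
\end{proof}

\begin{thebibliography}{99}

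\bibitem{Chen}
R. Chen, \emph{Yau's first eigenvalue conjecture for embedded minimal
hypersurfaces with constant scalar curvature}, preprint, 2026.
\arxiv{2611.26893}.

\bibitem{ChoeSoret}
J. Choe and M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in
$\Sph^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--282.

\bibitem{ChoiWang}
H. I. Choi and A.-N. Wang, \emph{A first eigenvalue estimate for minimal
hypersurfaces}, J. Differential Geom. \textbf{18} (1983), 559--562.

\bibitem{CFM}
D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, \emph{The (B) conjecture for
the Gaussian measure of dilates of symmetric convex sets and related problems},
J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{Cordes}
H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen
Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann.
\textbf{131} (1956), 278--312.

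\bibitem{DSS}
J. A. J. Duncan, Y. Sire, and J. Spruck, \emph{An improved eigenvalue estimate
for embedded minimal hypersurfaces in the sphere}, Int. Math. Res. Not. IMRN
(2024), no.~18, 12556--12567.

\bibitem{HS}
R. Holley and D. Stroock, \emph{Logarithmic Sobolev inequalities and stochastic
Ising models}, J. Statist. Phys. \textbf{46} (1987), 1159--1194.

\bibitem{Howard}
R. Howard, \emph{Blaschke's rolling theorem for manifolds with boundary},
Manuscripta Math. \textbf{99} (1999), 471--483.

\bibitem{JTZ}
A. Jim\'enez, C. Tapia Chinchay, and D. Zhou, \emph{A lower bound for the first
eigenvalue of a minimal hypersurface in the sphere}, Rev. Mat. Iberoam.
\textbf{42} (2026), 261--278.

\bibitem{KM}
R. Kusner and P. McGrath, \emph{On Steklov eigenspaces for free boundary minimal
surfaces in the unit ball}, Amer. J. Math. \textbf{146} (2024), 1275--1293.

\bibitem{MNS}
F. C. Marques, A. Neves, and A. Song, \emph{Equidistribution of minimal
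hypersurfaces for generic metrics}, Invent. Math. \textbf{216} (2019), 421--443.

\bibitem{Pigazzini}
A. Pigazzini, \emph{Yau's conjecture for the stacked Clifford tori of Wiygul},
preprint, 2026. \arxiv{2609.07423}.

\bibitem{Reilly}
R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian
manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{Schneider}
R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\bibitem{SvH}
Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method},
Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{Takahashi}
T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc.
Japan \textbf{18} (1966), 380--385.

\bibitem{Talenti}
G. Talenti, \emph{Sopra una classe di equazioni ellittiche a coefficienti
misurabili}, Ann. Mat. Pura Appl. (4) \textbf{69} (1965), 285--304.

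\bibitem{TangYan}
Z. Tang and W. Yan, \emph{Isoparametric foliation and Yau conjecture on the first
eigenvalue}, J. Differential Geom. \textbf{94} (2013), 521--540.

\bibitem{Yau}
S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of
Math. Stud., vol.~102, Princeton University Press, Princeton, NJ, 1982,
669--706.

\bibitem{Yu}
J. Yu, \emph{On the first eigenvalue of embedded minimal hypersurfaces in the
unit sphere}, preprint, 2026. \arxiv{2606.10962}.

\bibitem{Zeng}
L. Zeng, \emph{The first eigenvalue of embedded minimal hypersurfaces in the unit
sphere I: Yau's conjecture}, preprint, 2025. \arxiv{2508.06123}.

\bibitem{Zhao}
Y. Zhao, \emph{The first eigenvalue of embedded minimal hypersurfaces in the unit
sphere}, preprint, 2026. \arxiv{2603.20890}.

\bibitem{ZhaoSpin}
Y. Zhao, \emph{A spinorial proof of the Lawson conjecture}, preprint, 2026.
\arxiv{2612.02841}.

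\end{thebibliography}
\end{document}
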